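\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}

\title{\bf Coupled Potts models at four loops,\\ and the absence of strong universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $M$ critical Potts models, with arbitrary numbers of states,
interacting pairwise through their energy operators. Their expansion around the
Ising point, known so far to two loops, is extended to four loops. One explicit
polynomial gives, for every $M$, the energy dimensions to fourth order and the
central charge to sixth order. Its form follows from locality, factorisation
and the large-$M$ limit, and its coefficients follow from the Ashkin--Teller
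line and five conformal integrals. As special cases we obtain two new orders for
the three-coupled Potts fixed point and for the thermal exponent of the
random-bond Potts model. We also show that the conjectured restoration of $S_3$
symmetry for three different models does not occur. The splitting of the energy
doublet is computed exactly when two of the models approach the Ising point.
\end{abstract}

\section{Introduction}

Coupled Potts models provide some of the few interacting two-dimensional fixed
points with $c>1$ that are under analytic control. For $M$ models the action is
\begin{equation}
 A=\sum_{a=1}^M A_0^{(a)}+\frac1{2\pi}\sum_{a<b}g_{ab}\int\dd^2x\,
 \varepsilon_a(x)\varepsilon_b(x).
\end{equation}
The energy operator $\varepsilon_a$ has unit two-point function and dimension
$1-\ep_a$, with $\ep_a=0,\frac15,\frac12$ for $q_a=2,3,4$ states. These are the
rescaled variables of \cite{djns}. For small $\ep_a$ the fixed points lie at
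weak coupling.

The renormalisation group (RG) expansion was set up by Ludwig and Cardy
\cite{ludwig,lc} for the random-bond problem, $M\to0$, and developed by
Dotsenko, Picco and Pujol \cite{dpp}. It was then applied to different models
\cite{simon}, to asymmetric couplings \cite{ls} and to three identical models
\cite{djlp}. These works reach two loops, which gives the energy dimensions to
order $\ep^2$ and the central charge to order $\ep^4$. The $M=3$ fixed point has
since become a candidate irrational conformal field theory and a target of the
numerical bootstrap \cite{kpv}. To our knowledge its energy dimensions and
central charge have not been computed beyond two loops. Higher orders are
available at $q=2$ with equal couplings, where the theory is the Gross--Neveu
model \cite{gn3,gn4}.

Dotsenko, Jacobsen, Nguyen and Santachiara \cite{djns} treated three different
models. They found that the energy operators form a singlet and a doublet at one
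loop, and that the doublet splits at two loops. Their transfer matrix data
showed no splitting. They therefore attributed the two-loop effect to the
regularisation, and proposed that $S_3$ symmetry is restored at the fixed point,
a scenario named ``strong universality''.

Here we carry the expansion to four loops for any $M$ and any $q_a$. The result
is contained in Eqs.~(\ref{U3}), (\ref{W}), (\ref{Lambda}) and (\ref{main}). For
the random-bond model, for instance, it gives
\begin{equation}
 \Delta_\varepsilon=1+\tfrac12\ep^2-3.266\,\ep^3+19.89\,\ep^4+O(\ep^5),
\end{equation}
where the last two terms are new. We also settle the question of strong
universality, in the negative. As $q_1,q_2\to2$ the splitting tends to
$\ep_3^2/(1+\ep_3)$, a value that does not depend on any regularisation.

We do not evaluate four-loop graphs. We find the most general $c$-function
modulo changes of scheme, and fix its coefficients by perturbing products of
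solved theories. Constraining RG functions through a general ansatz and the
gradient formula is a known strategy in four dimensions \cite{ansatz}. The
derivation is at the usual level of rigour of the perturbative RG: series are
formal, and the two general properties that we assume are stated in
section~\ref{sec:frame}.

Section~\ref{sec:RG} reduces the $c$-function to eleven constants.
Section~\ref{sec:match} relates them to integrals of four-point functions, which
are evaluated in section~\ref{sec:int}. Section~\ref{sec:res} gives the critical
exponents and the splitting, and section~\ref{sec:disc} comments on the
numerical data of \cite{djns}.

\section{Renormalisation group analysis}
\label{sec:RG}

\subsection{General framework}
\label{sec:frame}

We regard $g$ as a symmetric matrix with zero diagonal and put
\begin{equation}
 s_a=\sum_b g_{ab}^2,\qquad L={\rm diag}(\ep_a)-g .
\end{equation}
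Each $g_{ab}$ and each $\ep_a$ has degree one. The flow is
$\dd g_{ab}/\dd\xi=\beta_{ab}$, with $\xi$ the logarithm of the length scale. We
write Zamolodchikov's function as $c=c_0-\frac32U$, where $c_0$ is the central
charge of the decoupled models. We use two standard properties of renormalised
perturbation theory.

(i) {\em Locality.} In a cut-off scheme the RG functions are power series in $g$
and $\ep$. The function $U$ is a sum over connected graphs, whose vertices are
models and whose edges are factors $g_{ab}$, with coefficients independent of
$M$. Every vertex has even valency, since odd energy correlators vanish. No
other nearly marginal scalar is generated, because
$\varepsilon\times\varepsilon=1+\Phi_{3,1}$ and $\Phi_{3,1}$ has dimension close
to $10/3$.

(ii) {\em The gradient formula} \cite{zam,grad}. One has
$\partial U/\partial g=T\beta$ with an invertible matrix $T=1+\cdots$, which
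need not be symmetric. Fixed points are therefore the stationary points of $U$.

The one-loop function \cite{ls,djns} is
$\beta_{ab}=(\ep_a+\ep_b)g_{ab}-(g^2)_{ab}=-(L^2)_{ab}$, for $a\ne b$. Hence $U$
starts with
\begin{equation}
 U_3=\frac12\sum_a\ep_as_a-\frac16\tr g^3 .
 \label{U3}
\end{equation}
Four loops correspond to degree six in $U$.

The function $U$ also determines the energy dimensions $\Delta=1-y$. Take two
decoupled fixed points $\cX$ and $\cY$, and let $h_{ab}$ be the couplings between
them. The linearised flow of $h$ has eigenvalues $y_\cX+y_\cY$. By (ii),
\begin{equation}
 \mbox{the Hessian of $U$ in $h$ has a zero mode}
 \iff y_\cX+y_\cY=0\ \mbox{for some pair}.
 \label{fact}
\end{equation}

We shall need a supply of fixed points. Let $M\ge3$, $\lambda\neq0$, and let $w$
be a unit vector with no zero entry. Then
\begin{equation}
 L=\lambda(1-2ww^{\rm T}),\qquad \ep_a=\lambda(1-2w_a^2),
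 \label{family}
\end{equation}
is a one-loop fixed point, since $L^2=\lambda^2$. It is non-degenerate, and so it
persists to all orders. To see this, suppose that $\delta L$ has zero diagonal
and that $\{L,\delta L\}$ is diagonal. This anticommutator commutes with $L$, so
it equals $k$ times the identity. Now $k\tr L=2\lambda^2\tr\delta L=0$, whence
$k=0$. It follows that $\delta L=ww'^{\rm T}+w'w^{\rm T}$, and the zero diagonal
forces $w'=0$.

\subsection{Changes of scheme}

Since $\ep_a=L_{aa}$, the degree $N$ part of $U$ is a combination of connected
even graphs with $N$ edges $L_{ab}$. Loops are now allowed and all vertices are
summed freely.

A redefinition $g\to g+f$, with $f$ of degree $N-2\ge2$, leaves lower degrees
unchanged and shifts $U_N$ by $-\sum_{a<b}f_{ab}(L^2)_{ab}$. We may therefore
substitute
\begin{equation}
 (L^2)_{ab}\to D_a\delta_{ab},\qquad D_aL_{ab}\to L_{ab}D_b,\qquad
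 D_a=\ep_a^2+s_a ,
\end{equation}
where the second rule follows from the first and $[L,L^2]=0$. A connected even
graph stays connected when an edge is cut. Thus $f$ is connected and property
(i) is preserved.

The first rule removes a vertex of valency two, and the second moves the
resulting factor $D$ to any vertex. We are left with powers of $D$ times either
a one-vertex graph or a graph with all valencies at least four. For $N\le6$ the
latter has two or three vertices. Two vertices are joined by two, four or six
edges. Three vertices form one of the four connected 4-regular graphs. Working
degree by degree, we arrive at $U=U_3+W+U'$ through degree six, with
\begin{align}
 W={}&\sum_a\Big[(A_1+B_1\ep_a+C_1\ep_a^2)s_a^2+C_2s_a^3\Big]
 +C_7\sum_{a,b,c}g_{ab}^2g_{bc}^2g_{ca}^2\nonumber\\
 &+\sum_{a,b}\Big[(A_2+B_2\ep_a+C_3\ep_a^2+C_4\ep_a\ep_b+C_5s_a)g_{ab}^4
 +C_6g_{ab}^6\Big].
 \label{W}
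\end{align}
Sums run over ordered indices. The remainder $U'$ is a combination of
$\sum_a\ep_a^ks_a$ ($k=2,3,4$) and of the eight graphs in Table~\ref{tab}, with
their values at $g=0$ subtracted.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
 $N$ & Graph & Part depending on both $\cX$ and $\cY$\\ \hline
 4 & $\sum\ep_a\ep_bL_{ab}^2$ & $2m_1m_1'$\\
 5 & $\sum\ep_a^2\ep_bL_{ab}^2$ & $m_2m_1'+m_1m_2'$\\
 6 & $\sum\ep_a^3\ep_bL_{ab}^2$ & $m_3m_1'+m_1m_3'$\\
 6 & $\sum\ep_a^2\ep_b^2L_{ab}^2$ & $2m_2m_2'$\\
 6 & $\sum D_a\ep_a\ep_bL_{ab}^2$ & $2y^2m_1m_1'$\\
 6 & $\sum\ep_a\ep_b\ep_cL_{ab}L_{bc}L_{ca}$ & $3(r_1m_1'+m_1r_1')$\\
 6 & $\sum\ep_a\ep_cL_{ab}^2L_{bc}^2$ & $2(r_2m_1'+m_1r_2')$\\
 6 & $\sum\ep_cL_{ab}^3L_{bc}L_{ca}$ & $r_3m_1'+m_1r_3'$
\end{tabular}
\caption{\label{tab}The graphs that can be disconnected by cutting two edges,
and their terms quadratic in $h_{ab}=u_av_b$. Primes refer to $\cY$.}
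\end{table}

\subsection{Factorisation}

We now show that $U'=0$. Define
\begin{equation}
 \Lambda_{ab}=\Big(\ep_a+2\frac{\partial W}{\partial s_a}\Big)\delta_{ab}-g_{ab},
 \label{Lambda}
\end{equation}
where the derivative acts on the explicit $s_a$ in (\ref{W}). The part of $U_3+W$
quadratic in $h$ is
\begin{equation}
 \tfrac12\,h\cdot(\Lambda_\cX\otimes1+1\otimes\Lambda_\cY)\,h .
 \label{hess}
\end{equation}

Suppose that $U'$ starts at degree $N$. Choose unit eigenvectors $u$ of $L_\cX$
and $v$ of $L_\cY$, with one-loop eigenvalues $y$ and $-y$, such that $u\otimes v$
is the only one-loop zero mode in its symmetry sector. To first order, $U'_N$
shifts the corresponding eigenvalue of the Hessian by an amount $q(\cX,\cY)$.
Applying (\ref{fact}) with $\cY$ replaced by a single model $\bullet$, we see
that $y_\cX$ is the eigenvalue of $\Lambda_\cX$ plus $q(\cX,\bullet)$. The same
holds for $y_\cY$. Then (\ref{fact}) for the pair requires
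\begin{equation}
 q(\cX,\cY)=q(\cX,\bullet)+q(\bullet,\cY).
 \label{add}
\end{equation}
The terms that can violate this additivity are listed in Table~\ref{tab}, where
\begin{gather}
 m_j=\sum u_a^2\ep_a^j,\qquad r_1=\sum u_a\ep_aL_{ab}\ep_bu_b,\nonumber\\
 r_2=\sum u_a^2L_{ab}^2\ep_b,\qquad r_3=\sum u_aL_{ab}^3u_b .
\end{gather}

At fixed $y$, the seven functions $1,m_1,m_2,m_3,r_1,r_2,r_3$ of $(\cX,u)$ are
linearly independent. By homogeneity we may check this at $y=1$, and we use two
families of the type (\ref{family}).
\begin{itemize}
\item Take $\lambda=-1$ and $u=w$. Then $m_1,m_2,m_3$ vary independently, and
\[
 r_1=2m_1^2-m_2,\qquad r_3=2m_1^2+1+m_1-3m_2 .
\]
\item Take $\lambda=1$, $w_1=w_2$ and $u=(1,-1,0,\ldots)/\sqrt2$. Then
$m_j=\ep_1^j$, $r_1=\ep_1^2$ and $r_3=1-3\ep_1+3\ep_1^2$. On the other hand
$r_2=(1-4w_1^2)\ep_1+4w_1^2\sum_bw_b^2\ep_b$ varies at fixed $\ep_1$.
\end{itemize}
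By the second family, a linear relation cannot contain $r_2$. By the first, it
must then be a multiple of $r_3-r_1-1-m_1+2m_2=0$. On the second family the
left-hand side equals $4\ep_1(\ep_1-1)$, so there is no relation.

For $\cY$ take $M'$ identical models in (\ref{family}), with
$v=(1,-1,0,\ldots)/\sqrt2$. The exchange symmetries make $u\otimes v$ a simple
zero mode for both families. Moreover $m_j'=[-y(M'-2)/M']^j$ varies with $M'$. By
(\ref{add}), the coefficient of each of $r_1,r_2,r_3,m_3,m_2,m_1$ must be
independent of $M'$. Taking them in this order eliminates every graph of degree
$N$ in Table~\ref{tab}.

It remains to exclude $\sum_a\ep_a^{N-2}s_a$. For two single models this term
adds a multiple of $\ep_1^{N-2}+\ep_2^{N-2}$ to the Hessian. That must vanish at
$\ep_2=-\ep_1$, which disposes of $N=4$ and $N=6$. For $N=5$, call the
coefficient $k/2$ and take $M\to\infty$ identical models at fixed $f=Mg$. Then
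$W=O(1/M)$ and
\begin{equation}
 U\to\tfrac12(\ep+k\ep^3)f^2-\tfrac16f^3,\qquad c-c_0=-(\ep+k\ep^3)^3 ,
\end{equation}
through degree five. In this limit the perturbation is the square of a Gaussian
operator of dimension $1-\ep$. In two dimensions such a double-trace flow lowers
$c$ by exactly $\ep^3$ \cite{gk}. Hence $k=0$, and by induction $U'=0$.

Thus $U=U_3+W$ through degree six. Taking for $\cY$ a single model in
(\ref{fact}) and (\ref{hess}), we conclude that {\em the energy dimensions are
the eigenvalues of $1-\Lambda$}, through degree four. The fixed point equations
read
\begin{equation}
 (\Lambda^2)_{ab}=e_{ab}\,g_{ab}\quad(a\ne b),\qquad
 e_{ab}\equiv\frac1{g_{ab}}\frac{\partial W}{\partial g_{ab}}\bigg|_s ,
 \label{fp}
\end{equation}
where $g_{ab}=g_{ba}$ counts as one variable.

\section{Matching conditions}
\label{sec:match}

\subsection{Two Ising models}

For $M=2$ and $\ep_1=\ep_2=0$ we have the Ashkin--Teller (AT) line. It has $c=1$,
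and the operators $\phi_\pm=(\varepsilon_1\pm\varepsilon_2)/\sqrt2$ have
dimensions $\Delta_\pm=1-y_\pm={\rm e}^{\pm\theta}$ \cite{kb}. The eigenvalues of
$\Lambda$ are $y_\pm=d\mp g$, where
\begin{equation}
 d=4A_1s+6C_2s^2+2C_5g^4,\qquad s=g^2 .
 \label{d}
\end{equation}
To our order, therefore, $g=\sinh\theta$ and $d=1-\sqrt{1+g^2}$. In addition $U$
vanishes along the line. These conditions give
\begin{equation}
 A_1=-\tfrac18,\qquad A_2=\tfrac18,\qquad 3C_2+C_5=\tfrac1{16},\qquad
 C_2+C_5+C_6=0 .
 \label{M0}
\end{equation}

\subsection{Shifts of dimensions}

Let a conformal theory be perturbed by $\frac1{2\pi}\int O$, with $O$ marginal
and $\langle OOO\rangle=\langle\phi O\phi\rangle=0$. Second-order conformal
perturbation theory (see \cite{brrz}) gives the shift of the dimension of $\phi$
and the cubic term of the $\beta$-function. In terms of $U$ the results are
\begin{align}
 \delta\Delta_\phi&=-\frac1{4\pi}\int\dd^2z\,
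 \langle\phi(0)O(z)O(1)\phi(\infty)\rangle,\label{cpt1}\\
 \delta U&=\frac1{48\pi}\int\dd^2z\,\langle O(0)O(z)O(1)O(\infty)\rangle .
 \label{cpt2}
\end{align}
The coupling is included in $O$, and power divergences are dropped.

We apply this to $O=h\phi\chi$, where $\phi$ and $\chi$ are unit-normalised
energy operators of $\cX$ and $\cY$. In our coordinates this perturbation is
$h_{ab}=hu_av_b$, with $u,v$ unit eigenvectors of $\Lambda_\cX,\Lambda_\cY$. The
normalisations agree, since in both descriptions detuning the dimension of $O$
to $2-\delta$ gives $U=\frac12\delta h^2$ to first order in $\delta$. In the two
cases below, a detuning of order $h^2$ produces a true fixed point without
altering the shifts at order $h^2$.

First couple two Potts models with parameters $\ep$ and $-\ep$. The eigenvalue
$\ep$ of $\Lambda$ moves through its diagonal entry and by level repulsion.
Comparison with (\ref{cpt1}), after a M\"obius transformation, gives
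\begin{equation}
 \frac1{2\ep}+4(A_1+B_1\ep+C_1\ep^2)=\frac{J(\ep)}{4\pi}+O(\ep^3),\qquad
 J(\ep)=\int\dd^2z\,G_\ep(z),
 \label{M1}
\end{equation}
where
$G_\ep(z)=\langle\varepsilon(0)\varepsilon(1)\varepsilon(z)\varepsilon(\infty)\rangle$.

Next couple $\phi_+$ and $\phi_-$ to two further Potts models, with parameters
$-y_\pm$ and couplings $h_\pm$. By (\ref{hess}), $U$ is stationary in $\theta$ at
order $h^2$ if $h_\pm^2=H/\Delta_\pm$ for some $H$. Then $s$ in (\ref{d})
increases by $H\cosh\theta$, and
\begin{equation}
 \delta y_\pm=(4A_1+12C_2g^2)H\cosh\theta+\frac{H}{2y_\pm\Delta_\pm}.
\end{equation}
We compare $\delta\ln(\Delta_+\Delta_-)$ with (\ref{cpt1}), since this quantity is
insensitive to a shift of $\theta$. The result is
\begin{gather}
 8\cosh^2\theta\,(4A_1+12C_2g^2)+\sum_\pm\frac2{y_\pm\Delta_\pm^2}
 =\frac K\pi+O(\theta^4),\label{M2}\\
 K=\sum_{i,j=\pm}\frac{J_{ij}}{\Delta_i\Delta_j},\qquad
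 J_{ij}=\int\dd^2z\,\langle\phi_i(0)\phi_i(1)\phi_j(z)\phi_j(\infty)\rangle .
 \nonumber
\end{gather}

\subsection{Quartic terms}

Since all our identities are polynomial, the couplings may be complex. Take two
copies of $\cX$ and two of $\cY$, and perturb by
\begin{equation}
 O=h\,(\phi^{(1)}+i\phi^{(2)})(\chi^{(1)}+i\chi^{(2)}),\qquad
 \Delta_\phi=1+\ep,\quad\Delta_\chi=1-\ep .
\end{equation}
The matrix of cross couplings satisfies $hh^{\rm T}=0$ and $h^{\rm T}h=0$. It
changes neither the $s_a$ nor $U_3$, whatever the other couplings are. Those
couplings are therefore not displaced at order $h^2$, and the $h^4$ term of $U$
can be read off from (\ref{W}).

On the other side, $\langle OOOO\rangle=4h^4\hat G_\phi\hat G_\chi$, where
\begin{equation}
 \hat G=G-1-|z|^{-2\Delta}-|1-z|^{-2\Delta}
\end{equation}
is the connected four-point function. The factor 4 matches the four pairs of
copies. Put $P=\int\dd^2z\,\hat G_\phi\hat G_\chi$, which converges for small
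$\ep$. Each of $\cX,\cY$ is taken to be a Potts model (P) or an AT model (A). In
the latter case $u_a^2=\frac12$ and $g^2=\ep^2+O(\ep^3)$. Equation (\ref{cpt2})
gives, up to $O(\ep^3)$,
\begin{align}
 P_{\rm PP}/48\pi&=2A_2+2(C_3-C_4)\ep^2,\nonumber\\
 P_{\rm AP}/48\pi&=A_2+\tfrac12B_2\ep+\tfrac12(C_3+C_5+3C_7)\ep^2,\label{M3}\\
 P_{\rm AA}/48\pi&=\tfrac12A_2+\tfrac12(C_5+3C_7)\ep^2 .\nonumber
\end{align}

\section{Conformal integrals}
\label{sec:int}

We write $Z=z(1-z)$, $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and
$\psi=\Gamma'/\Gamma$. Three constants will appear:
\begin{equation}
 \zeta=\zeta(3),\qquad\kappa=\psi'(\tfrac13)-\psi'(\tfrac23)\simeq7.0317,\qquad
 \rho=\gamma(\tfrac13)^9\simeq464.25 .
\end{equation}
The functions $\Psi(x)=\psi(x)+\psi(1-x)-2\psi(1)$ and
$b(x)=\gamma(x)^2/\gamma(2x)$ have the expansions
\begin{align}
 \Psi(x)&=-1/x-2\zeta x^2+\cdots,&
 \Psi(\tfrac12+x)&=-\ln16-14\zeta x^2+\cdots,\nonumber\\
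 b(x)&=2/x+8\zeta x^2+\cdots,&
 \Psi(\tfrac13+x)&=\Psi(\tfrac13)+\kappa x-26\zeta x^2+\cdots .
 \label{exp}
\end{align}
Note that $(\ln\gamma)'=\Psi+2\psi(1)$. Our basic tool is the complex beta
integral
\begin{equation}
 \int\dd^2z\,z^{x-1}\bar z^{\bar x-1}(1-z)^{y-1}(1-\bar z)^{\bar y-1}
 =\pi\frac{\Gamma(x)\Gamma(y)\Gamma(1-\bar x-\bar y)}
 {\Gamma(1-\bar x)\Gamma(1-\bar y)\Gamma(x+y)} ,
 \label{beta}
\end{equation}
valid for integer $x-\bar x$ and $y-\bar y$. Finite parts are computed by
inserting $|Z|^{2\eta}$ and continuing to $\eta=0$. We abbreviate
\begin{equation}
 [x,y]=\int\dd^2z\,|Z|^{2\eta}|z|^{2x-2}|1-z|^{2y-2}
 =\pi\gamma(x+\eta)\gamma(y+\eta)\gamma(1-x-y-2\eta).
\end{equation}
Up to $O(\eta)$, and for generic $y$,
\begin{gather}
 [y,y]=[1-2y,y]=\pi b(y),\qquad [-1,-1]=8\pi(\eta^{-1}-2),\nonumber\\
 [-1,y]=\pi(1-y)^2\big(\eta^{-1}+2-\Psi(y)\big)-4\pi(1-y).
 \label{brackets}
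\end{gather}

\subsection{One Potts model}

The energy four-point function is $G_\ep=|F_0|^2+R\,|F_1|^2$ \cite{df}. Here
\begin{gather}
 F_0=Z^{\ep-1}\,{}_2F_1(a_1,a_2;a_3;z),\qquad
 (a_1,a_2,a_3)=\Big(\frac{2\ep-1}3,\ 2\ep-2,\ \frac{4\ep-2}3\Big),\nonumber\\
 R=-\frac{\gamma(a_3)^2}{(1-a_3)^2\gamma(a_1)\gamma(a_2)}
 =\frac{81}{50}\gamma(\tfrac13)^3\,\ep+O(\ep^2),
 \label{R}
\end{gather}
and $F_1=z^{\ep-a_3}(1+\cdots)$ is the second solution of the same differential
equation.

Since $a_1+a_2+1=2a_3$, the quadratic transformation to $x=4Z$ applies. Combined
with Euler's transformation, it shows that $|1-x|^{-1}|Z|^{2-2\ep}G_\ep$ is the
single-valued hypergeometric function of $x$ with parameters
\begin{equation}
 p_1=a_3-\frac{a_1}2=\ep-\frac12,\qquad p_2=a_3-\frac{a_2}2=\frac{1+\ep}3,
 \qquad p_3=a_3 .
\end{equation}
This function is
$\int\dd^2t\,|t|^{2p_2-2}|1-t|^{2p_3-2p_2-2}|1-xt|^{-2p_1}$, divided by its value
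at $x=0$. The map $z\mapsto x$ is two-to-one, and $\dd^2z=\dd^2x/(16|1-x|)$.
Integrating over $x$ and then over $t$ with (\ref{beta}), we find
\begin{equation}
 S(s)\equiv\int\dd^2z\,|Z|^{2s-2\ep}G_\ep
 =\frac{2\pi}{16^s}\,
 \frac{\gamma(s)\gamma(p_1-s)\gamma(p_2-s)\gamma(p_3)}
 {\gamma(p_1)\gamma(p_2)\gamma(p_3-s)} .
 \label{S}
\end{equation}
In particular $J=S(\ep)$.\footnote{Integrals of this type also govern the
long-range minimal models of \cite{lrmm}.} With $\gamma(1+x)=-x^2\gamma(x)$ and
(\ref{exp}),
\begin{align}
 J&=\frac{2\pi}{16^\ep}\Big(1-\frac\ep2\Big)^2\,
 \frac{\gamma(\ep)\,\gamma(\frac{1-2\ep}3)\,\gamma(\frac{1+4\ep}3)}
 {\gamma(\frac12+\ep)\,\gamma(\frac{1+\ep}3)^2}\nonumber\\
 &=2\pi\Big[\frac1\ep-1+\Big(\kappa+\frac14\Big)\ep
 -\Big(\kappa+\frac{40}3\zeta\Big)\ep^2+\cdots\Big].
 \label{J}
\end{align}

\subsection{Ashkin--Teller correlators}

The operators $\phi_\pm$ are cosines of a free boson and of its dual \cite{kb}.
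With the points at $0,1,z,\infty$,
\begin{align}
 \langle\phi_i\phi_i\phi_i\phi_i\rangle&=\frac12\Big(|Z|^{-2\Delta_i}
 +\Big|\frac z{1-z}\Big|^{2\Delta_i}+\Big|\frac{1-z}z\Big|^{2\Delta_i}\Big),
 \nonumber\\
 \langle\phi_+\phi_+\phi_-\phi_-\rangle&={\rm Re}\,\frac{z(1-\bar z)}{\bar z(1-z)} .
 \label{AT}
\end{align}
Setting $l=2-1/(2\eta)$, Eq.~(\ref{beta}) gives
\begin{equation}
 J_{ii}=\pi\big[\Delta_i^2\big(l-\Psi(y_i)\big)-\Delta_i+\tfrac12b(y_i)\big],
 \qquad J_{+-}=J_{-+}=\pi(1-l).
\end{equation}
The poles cancel in $K$. Using $\sum_\pm1/y_\pm=1$ and
$\sum_\pm1/(y_\pm\Delta_\pm^2)=4\cosh^2\theta+2\cosh\theta-1$, we obtain
$K/\pi=4\cosh^2\theta+2+12\zeta\theta^2+O(\theta^4)$. Condition (\ref{M2}) becomes
\begin{equation}
 4A_1+12C_2\theta^2=-\tfrac12+\big(\tfrac32\zeta-\tfrac14\big)\theta^2 .
 \label{K}
\end{equation}

For $\Delta_\phi=1+\ep$, the connected function $\hat G_\phi$ is the sum of the
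three crossing images of
$\frac12(|Z|^{-2-2\ep}-|z|^{-2-2\ep}-|1-z|^{-2-2\ep})$. Each image is integrable
against $\hat G_\chi$, so
\begin{equation}
 P=\frac32\int\dd^2z\,\hat G_\chi\,
 \big(|Z|^{-2-2\ep}-|z|^{-2-2\ep}-|1-z|^{-2-2\ep}\big).
 \label{PA}
\end{equation}

If $\chi$ is a Potts energy, crossing shows that each of the last two terms in
the integral gives $-J$. Hence
\begin{equation}
 \tfrac23P_{\rm AP}=S(\eta-1)-2[-1,-\ep]-[-\ep,-\ep]-2J .
\end{equation}
The poles cancel, because $4p_1p_2/p_3=1+\ep$. What remains is
\begin{align}
 \frac{2P_{\rm AP}}{3\pi}={}&2(1+\ep)^2\Big[\Psi(-\ep)-\Psi(\tfrac12+\ep)-\ln16
 +\Psi(\tfrac{1+4\ep}3)-\Psi(\tfrac{1+\ep}3)\Big]\nonumber\\
 &-4(1+\ep)-b(-\ep)-2J/\pi\nonumber\\
 ={}&4-(2\kappa+3)\ep+\big(8\kappa-\tfrac{52}3\zeta\big)\ep^2+\cdots .
 \label{PAP}
\end{align}

If $\chi$ is an AT operator, we insert (\ref{AT}) in (\ref{PA}). The terms
$[-\ep,1]$, $[-1,1]$ and $[-\ep,\ep]$ vanish as $\eta\to0$, leaving
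\begin{align}
 \tfrac23P_{\rm AA}={}&\tfrac12[-1,-1]+[-1,1-2\ep]-2[-1,-\ep]-[-1,\ep]\nonumber\\
 &-[-1,2-\ep]-[-\ep,-\ep]-[1-2\ep,\ep].
\end{align}
By (\ref{brackets}) the poles cancel again, and
\begin{align}
 \frac{2P_{\rm AA}}{3\pi}={}&2(1+\ep)^2\Psi(-\ep)+2(1-\ep)^2\Psi(\ep)
 -4\ep^2\Psi(2\ep)\nonumber\\
 &-6-2\ep-b(\ep)-b(-\ep)\nonumber\\
 ={}&2-24\zeta\ep^2+\cdots .
 \label{PAA}
\end{align}

\subsection{Two Potts models}

Products of two disconnected terms integrate to zero, so
\begin{equation}
 P_{\rm PP}=Y-3J(\ep)-3J(-\ep),\qquad Y=\int\dd^2z\,G_\ep G_{-\ep}.
\end{equation}
We obtain $Y$ by continuing $\int\dd^2z\,|Z|^{-2\delta/3}G_\ep G_{\tilde\ep}$,
where $\delta=\ep+\tilde\ep$, from its domain of convergence to $\delta=0$. The
integrand is $\sum_{i,j}R^i\tilde R^j|f_{ij}|^2$, with $i,j\in\{0,1\}$ and
$f_{ij}=Z^{-\delta/3}F_i\tilde F_j\sim z^{\alpha_{ij}}$.

We use the standard factorisation into contour integrals \cite{klt,dpp}. A
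rotation of ${\rm Im}\,z$ makes $z$ and $\bar z$ independent real variables. The
$\bar z$ contour can be closed without contribution unless $0<z<1$. In that case
it is wrapped around $(-\infty,0)$, where the monodromy is diagonal. The form
$f_{ij}\,\dd z$ is invariant up to a phase under $z\to z/(z-1)$, which maps
$(-\infty,0)$ to $(0,1)$. Therefore
\begin{equation}
 Y=-\sum_{i,j}R^i\tilde R^j\sin(\pi\alpha_{ij})
 \Big(\int_0^1f_{ij}\,\dd z\Big)^2 .
 \label{KLT}
\end{equation}

At the Ising point, with $Z'=1-2z$ and $\varphi=\int_0^zZ^{-1/3}\dd z$,
\begin{equation}
 F_0=\frac1Z-1,\qquad F_1=\frac{10}{27}\Big(F_0\varphi-\frac32Z'Z^{-1/3}\Big).
\end{equation}
The function $Q=-Z'(\frac1Z+\frac12)$ satisfies $Q'=F_0^2$. Differentiation then
verifies that
\begin{align}
 F_0F_1&=\tfrac{10}{27}\big(Q\varphi+\tfrac32Z^{-1/3}+3Z^{2/3}\big)',\nonumber\\
 F_1^2&=\tfrac{100}{729}\Big[\big(Q\varphi^2+3Z^{-1/3}\varphi
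 +6Z^{2/3}\varphi\big)'-\tfrac34Z^{-2/3}-15Z^{1/3}\Big].
\end{align}
The only endpoint behaviour that could make the integrals in (\ref{KLT})
singular is $z^{-2+2\delta/3}(1+\delta z/3+\cdots)$, and its mirror image at
$z=1$. As $\delta\to0$, its integral from $0$ to $z$ tends to
$-1/z+\frac12+O(z)=Q+O(z)$. The integrals are thus regular at the Ising point.
They are found by discarding fractional powers and multiples of $Q$ from the
primitive at the endpoints. In terms of Euler's beta function,
\begin{equation}
 \int_0^1F_0F_1=0,\qquad
 \int_0^1F_1^2=-\tfrac{100}{729}\big(\tfrac34+\tfrac32\big)
 {\rm B}(\tfrac13,\tfrac13)=-\tfrac{25}{81}{\rm B}(\tfrac13,\tfrac13).
\end{equation}

In (\ref{KLT}) the term $00$ vanishes, since $\alpha_{00}=-2$. The terms $01$ and
$10$ are $O(\ep^3)$. In the term $11$ we have $\alpha_{11}=\frac43$. Using
(\ref{R}) and ${\rm B}(\frac13,\frac13)^2=2\pi\gamma(\frac13)^3/\sqrt3$, we get
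$Y=-\frac\pi4\rho\ep^2+O(\ep^3)$. Hence
\begin{equation}
 P_{\rm PP}=12\pi\Big[1+\Big(\kappa+\frac{40}3\zeta-\frac\rho{48}\Big)\ep^2
 +\cdots\Big].
 \label{PPP}
\end{equation}

\subsection{The coefficients}

Equations (\ref{M1}) and (\ref{J}) give $B_1$ and $C_1$. Equation (\ref{K}) gives
$C_2$, and then (\ref{M0}) gives $C_5$ and $C_6$. Finally (\ref{M3}), with
(\ref{PAA}), (\ref{PAP}) and (\ref{PPP}) in turn, gives $C_7$, $B_2$, $C_3$ and
$C_4$:
\begin{equation}
\boxed{\begin{aligned}
 A_1&=-\frac18,& A_2&=\frac18,\\
 B_1&=\frac\kappa8+\frac1{32},& B_2&=-\frac\kappa8-\frac3{16},\\
 C_1&=-\frac\kappa8-\frac{5\zeta}3,& C_2&=\frac\zeta8-\frac1{48},\\
 C_3&=\frac\kappa2+\frac{5\zeta}{12},\qquad&
 C_4&=\frac{3\kappa}8-\frac{5\zeta}4+\frac\rho{384},\\
 C_5&=\frac18-\frac{3\zeta}8,& C_6&=\frac\zeta4-\frac5{48},\\
 C_7&=-\frac1{24}-\frac{3\zeta}8 .
\end{aligned}}
\label{main}
\end{equation}
Together with (\ref{U3}), (\ref{W}) and (\ref{Lambda}), this is the four-loop
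solution for arbitrary $M$ and $q_a$.

There are several checks. The values of $A_1$ and $A_2$ reproduce the two-loop
$\beta$-functions and mixing matrix of \cite{djns}. They were fixed by
(\ref{M0}), so the constant term of each of the five integrals is an independent
test. Next, at $\ep=\frac12$ the Potts energy is itself an AT operator, and the
closed forms (\ref{PAP}) and (\ref{PAA}) must agree. Both tend to $9-24\ln2$.

A further check comes from the $O(M)$ Gross--Neveu model, $\ep_a=0$ and
$g_{ab}=g$. To first order in $n=M-2$ we have
$U=-n[\frac13g^3+\frac14g^4+(\zeta-\frac1{12})g^6]$. On the AT line
$g=\sinh\theta$ and the metric is $\dd\theta^2$, so we predict
\begin{equation}
 \frac{\dd\theta}{\dd\xi}=-n\Big[\theta^2+\theta^3+\frac56\theta^4
 +\Big(\frac12+6\zeta\Big)\theta^5+\cdots\Big]+O(n^2).
 \label{GN}
\end{equation}
In terms of a suitably normalised $\overline{\rm MS}$ coupling $t$, the
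three-loop results \cite{gn3} are
\[
 \frac{\dd t}{\dd\xi}=-n\Big[t^2+t^3-\frac{M-7}4t^4\Big],\qquad
 \Delta_{\bar\psi\psi}=1+(M-1)\Big[t+\frac{t^2}2-\frac{2M-3}4t^3\Big].
\]
At $M=2$ they give $\theta=t-\frac5{12}t^3$, and they reproduce the first three
terms of (\ref{GN}). We have not carried out the corresponding change of scheme
at four loops.

\section{Critical exponents}
\label{sec:res}

\subsection{Identical models}

Put $\ep_a=\ep$, $g_{ab}=g$, $n=M-2$ and $x=2\ep/n$. Then
\begin{gather}
 U=M(M-1)n\Big[\frac{xg^2}4-\frac{g^3}6+\frac{kg^4}8
 +\Big(\frac{n-4}8\zeta-\frac{n-2}{48}\Big)g^6\Big],\\
 k=-1+\frac{(4\kappa+1)n-5}8\,x
 +\Big[\Big(\frac{3\kappa}2-5\zeta+\frac\rho{192}\Big)n
 -\Big(\frac\kappa4+\frac{10\zeta}3\Big)n^2\Big]x^2 .\nonumber
\end{gather}
By (\ref{fp}), with $e_{ab}=e$, the singlet and the $(M-1)$-fold multiplet have
dimensions
\begin{equation}
 \Delta_{\rm S,A}=1\pm\tfrac12Mg+\tfrac12e .
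\end{equation}
At the stationary point we find
\begin{align}
 g&=x-x^2+g_3x^3+g_4x^4,\nonumber\\
 e&=x^2-\big[2+\tfrac14(2\kappa+3)n\big]x^3+e_4x^4,\\
 c&=c_0-\tfrac18M(M-1)n\big[x^3-\tfrac32x^4+\tfrac32g_3x^5+c_6x^6\big],\nonumber
\end{align}
where
\begin{align}
 g_3&=\tfrac{11}8+\tfrac18(4\kappa+1)n,\nonumber\\
 g_4&=-2-6\zeta-\Big(\frac34+\frac\kappa2+\frac{7\zeta}2-\frac\rho{192}\Big)n
 -\Big(\frac\kappa4+\frac{10\zeta}3\Big)n^2,\nonumber\\
 e_4&=\frac72+\Big(\frac94+2\kappa-\frac{15\zeta}2\Big)n
 +\Big(\frac{7\kappa}4-\frac{5\zeta}3+\frac\rho{192}\Big)n^2,\\
 c_6&=-\frac{11}4-6\zeta-\Big(1+\frac{3\kappa}4+6\zeta-\frac\rho{128}\Big)n
 -\Big(\frac{3\kappa}8+5\zeta\Big)n^2 .\nonumber
\end{align}

For $M=3$, up to $O(\ep^5)$,
\begin{align}
 \Delta_{\rm S}&=1+3\ep-4\ep^2+(7+4\kappa)\ep^3
 -\Big(20-12\kappa+\frac{1144\zeta}3-\frac\rho6\Big)\ep^4,\nonumber\\
 \Delta_{\rm A}&=1-3\ep+8\ep^2-(29+8\kappa)\ep^3
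 +\Big(112+48\kappa+\frac{704\zeta}3-\frac\rho{12}\Big)\ep^4 .
\end{align}

The limit $M\to0$ describes the random-bond model. Its correlation length
exponent is $\nu=1/(2-\Delta_\varepsilon)$, and its effective central charge is
$c_{\rm eff}=\lim c/M$. We obtain
\begin{align}
 \Delta_\varepsilon&=1+\frac{\ep^2}2-\frac{2\kappa-1}4\ep^3
 +\Big(\frac{3\kappa-1}2+\frac{25\zeta}6+\frac\rho{96}\Big)\ep^4+O(\ep^5),\\
 c_{\rm eff}&=c(q)+\frac{\ep^3}4+\frac{3\ep^4}8+\frac{27-24\kappa}{64}\ep^5
 +\Big(\frac3{16}+\frac{7\zeta}2+\frac\rho{256}\Big)\ep^6+O(\ep^7).
\end{align}

\subsection{Three different models}

Let $t_1=\ep_2+\ep_3$, and cyclically, and assume that all $t_a>0$. Denote by
$\sigma_1,\sigma_2,\sigma_3$ the elementary symmetric functions of the $t_a$, and
put $\tau=4\sigma_2-\sigma_1^2$. We parametrise $g_{ab}=v_av_b$ with
$v_a^2=t_a(1+\eta_a)$. Through degree four,
\begin{equation}
 \frac U{\sigma_3}=\frac12-\frac12\sum_{a<b}\eta_a\eta_b-\eta_1\eta_2\eta_3
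 -\frac14\prod_a(1+\eta_a)\sum_at_a(1+\eta_a).
 \label{Ueta}
\end{equation}
The fixed point of \cite{djns} is at $\eta_a=-\frac12(\sigma_1-t_a)+O(\ep^2)$.
Because $U$ is stationary, the $O(\ep^2)$ error affects it only at degree seven.
Substitution in $U_3+W$ gives
\begin{align}
 c=c_0-\frac34\sigma_3\Big[&1-\frac{\sigma_1}2
 +\frac3{16}(\sigma_1^2+\sigma_2)+\frac{\kappa\tau}4
 -\frac{\sigma_1^3+3\sigma_1\sigma_2+6\sigma_3}{16}\nonumber\\
 &+\Big(\frac{5\zeta}3-\frac\kappa8\Big)\sigma_1\tau-32\zeta\sigma_3\Big]
 -\frac\rho{128}\sum_{a<b}\ep_a\ep_bt_a^2t_b^2+O(\ep^7).
\end{align}
The first two terms in the bracket are those of \cite{djns}.

For the dimensions, write $\Lambda={\rm diag}(\ell_a)-vv^{\rm T}$. The fixed point
equations (\ref{fp}) become $\ell_a+\ell_b=|v|^2-e_{ab}$. Thus
\begin{equation}
 \ell_1=\tfrac12\big(|v|^2-e_{12}-e_{13}-e_{23}\big)+e_{23},
\end{equation}
and cyclically. Since no $v_a$ vanishes, $\Lambda-y$ has rank one only if
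$\ell_1=\ell_2=\ell_3=y$. The doublet is therefore degenerate if and only if
$e_{12}=e_{13}=e_{23}$. But $e_{ab}=t_at_b+O(\ep^3)$. For small $\ep_a$ in fixed
ratios, the doublet splits unless the three models are identical. The
leading splitting is the one found in \cite{djns}. We have obtained it from
(\ref{M0}), that is, from the exact AT exponents, so it cannot be ascribed to the
analytic regularisation used there.

\subsection{An exact value of the splitting}

One can also dispense with the expansion in $\ep_3$. Fix $\ep_3=\ep<\frac12$ and
let $\ep_1=\ep_2=\delta/2$ be small. At $\delta=0$ the product of the AT line and
the third model is exactly conformal. Let $h$ be the coupling to
$\phi_+\varepsilon_3$. The operator $\phi_-\varepsilon_3$ is excluded by the
symmetry $1\leftrightarrow2$. To lowest order in $\delta$ and $h^2$, but for
arbitrary $\theta$ and $\ep$,
\begin{equation}
 \frac{\dd h}{\dd\xi}=(1+\ep-{\rm e}^\theta)h,\qquad
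 \frac{\dd\theta}{\dd\xi}=\delta f(\theta)-\frac12{\rm e}^\theta h^2 .
\end{equation}
The first equation expresses the dimension of $\phi_+\varepsilon_3$, and the
$h^2$ term follows from it by the gradient formula. The function $f$ describes
the drift along the AT line. From
$U=\delta[\frac12g^2+(B_1+B_2)g^4]$ we get $f=\theta+\theta^3/24+O(\theta^5)$.

There is a non-degenerate fixed point at
\begin{equation}
 {\rm e}^\theta=1+\ep+O(\delta),\qquad
 h^2=\frac{2\delta f(\theta)}{1+\ep}+O(\delta^2).
\end{equation}
It is real as long as $f>0$, in particular for small $\ep>0$, where it is the
fixed point of the previous subsection. As $\delta\to0$ the coupling $h$
vanishes, and the three energy dimensions tend to
\begin{equation}
 1+\ep,\qquad\frac1{1+\ep},\qquad1-\ep .
\end{equation}
The splitting of the would-be doublet is therefore
\begin{equation}
 \Delta_{\rm splitting}=\frac{\ep_3^2}{1+\ep_3}+O(\delta).
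 \label{split}
\end{equation}
For $q_3=3$ the limiting value is $1/30$. The leading term $\ep_3^2$ is what the
two-loop formula of \cite{djns} gives in this limit. By continuity the splitting
is non-zero on an open set of triples with all $q_a>2$, which rules out strong
universality.

\section{Discussion}
\label{sec:disc}

We have added two orders to the energy dimensions and the central charge of
coupled Potts models, for all $M$ and $q_a$. We have also shown that three
different models do not in general flow to an $S_3$ symmetric fixed point.

Part of the numerical evidence in \cite{djns} was that the point where two
transfer matrix levels cross approaches the critical point as the strip widens.
This is to be expected even if the fixed point has no degeneracy. At one loop
$\ell_a=\ep_a+v_a^2$. By (\ref{Ueta}), the Hessian is negative in the direction
that changes all $v_a^2$ equally, so this direction is not in the plane of the
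two relevant couplings. Those two couplings can therefore be tuned to cancel the
two differences $\ell_a-\ell_b$. Since they grow with the scale, the bare
detuning required tends to zero with the width.

We have not reanalysed the small splitting measured in \cite{djns} at the
estimated critical point. Slow convergence is a plausible cause, because the
leading correction-to-scaling exponent is only of order $\ep$.

The new coefficients are large, and the series for the dimensions need
resummation at $q=3$. As an uncontrolled estimate, one may continue the last two
terms of each series geometrically. This gives $\Delta_\varepsilon\approx1.008$
for the random-bond model, compared with $1.02$ at two loops. For three identical
models it gives $\Delta_{\rm S}\approx1.5$ and $\Delta_{\rm A}\approx0.5$. The
latter is below the transfer matrix value $0.63(3)$ of \cite{djns}, whose
finite-size estimates $0.677$, $0.665$, $0.653$ are still falling. Larger systems,
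or the bootstrap \cite{kpv}, could decide between these values.

Our method does not cover the spin operators. It would be interesting to know
whether their dimensions can be fixed by similar matching conditions.

\end{document}
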